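# Asymptotic Bayes optimality under sparsity in high-dimensional regression with generally distributed regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic Bayes risk of variable selection in sparse linear regression with many more regressors than observations, without assuming that the regressors are Gaussian or independent. A fraction $p\to0$ of the $m$ coefficients is nonzero, the effect sizes have an arbitrary distribution with finite variance, and the proportion of explained variance is fixed. The sample size $n$ satisfies $2mp\log(1/p)/n\to C$. The rows of the design are drawn from any distribution with well-conditioned second moments, weakly correlated squares and bounded sixth moments. For all but countably many $C$, the mutual information, the optimal prediction error and the Bayes risk have explicit limits which do not depend on this distribution. The main tool is a central limit theorem that holds conditionally on arbitrary information about the coefficients.

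We then show that one modification of the Bayesian Information Criterion attains the Bayes risk for all these designs. It uses no knowledge of the sparsity, the error variance, the effect size distribution or the distribution of the regressors.

## 1 Introduction

Selecting a few relevant regressors from a very large pool is a routine task in genetics and in signal processing. A demanding way to judge a selection rule is to compare its risk with that of the Bayes oracle, which knows the distribution of the coefficients and of the noise. Following Bogdan et al. [5], a rule is called asymptotically Bayes optimal under sparsity (ABOS) if the ratio of the two risks tends to one.

Frommlet et al. [9] computed the risk of the oracle for a general effect size distribution $\nu$. For independent tests on the verge of detectability, the oracle misses the fraction $\nu(-T,T)$ of the signals. Here $T=\sigma\sqrt C$, and $C$ measures the multiplicity relative to the sample size. They also proved ABOS for modifications of BIC, but only for orthogonal designs, and for unknown $\sigma$ only under extreme sparsity. They left open the case that matters most in applications, where the number $m$ of regressors exceeds the sample size $n$.

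ABOS has since been studied for equicorrelated and one-factor test statistics [21, 11]. For regression with $m>n$ there are consistency results [7, 24], Hamming risk bounds that are sharp up to logarithmic factors [12], and bounds on partial support recovery [23].

Exact limits at the critical sample size $n\asymp k\log(m/k)$, where $k=mp$ is the expected number of signals, have been obtained for designs with independent Gaussian entries. Reeves, Xu and Zadik [20] proved an all-or-nothing transition for binary coefficients, $k\le m^{1/2-\eta}$ and a large signal-to-noise ratio. Closest to our work, Luneau, Macris and Barbier [14] found the limiting mutual information and mean squared error for finitely supported $\nu$ and $p\asymp m^{-\lambda}$, $\lambda<1/9$. In both papers the prior is known.

The first part of this paper shows that the distribution of the regressors does not matter at this sample size. Apart from a moment bound, our conditions involve only pairs of regressors. The oracle again misses the fraction $\nu(-T,T)$ of the signals, but now
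$$T=\tau\sqrt C,\qquad \tau^2=\sigma^2+\int_{|\mu|<T}\mu^2\,d\nu(\mu),$$
so the missed signals act as extra noise. A variational principle selects the right solution when there are several. The result holds whenever $k\to\infty$ and $p\to0$.

The universality theorems we know of do not cover this setting. They require independent entries [13], or approximate normality of all relevant linear combinations of the regressors [16], or they concern convex estimators [8]. Numerical evidence for structured designs is given in [1]. Under our assumptions, linear combinations of $k$ regressors can be far from normal, and the design can even have sparse vectors in its kernel.

In the second part we show that a penalized criterion with the FDR-type penalty of [10, 2] is ABOS for all these designs when $p$, $\sigma$ and $\nu$ are unknown. The proof needs no restricted eigenvalue condition. It views the criterion as a code length and compares it with the mutual information found in the first part.

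Section 2 treats the Bayes oracle and Section 3 the selection criterion. Section 4 discusses what remains open. All proofs are in the Appendix.

## 2 Bayes risk for generally distributed regressors

We observe $D_i=(X_i,Y_i)$, $i=1,\dots,n$, where
$$Y_i=\langle X_i,\beta\rangle+\sigma e_i,\qquad \beta_j=\mu_j/\sqrt k,\qquad k=mp .$$
The rows $X_i\in\mathbb R^m$ are i.i.d. with distribution $Q=Q_m$, the errors $e_i$ are i.i.d. $N(0,1)$, and the $\mu_j$ are i.i.d. with distribution $(1-p)d_0+p\nu$, where $d_0$ is the point mass at zero. These three families are independent. Both $\sigma>0$ and $\nu$ are fixed, with $\nu(\{0\})=0$ and $\int\mu^2d\nu<\infty$. The factor $k^{-1/2}$ keeps the proportion of explained variance asymptotically constant.

Let $S=\{j:\beta_j\ne0\}$. A selection rule $\hat M$ has risk
$$R(\hat M)=\delta_0\,E|\hat M\setminus S|+\delta_1\,E|S\setminus\hat M| .$$
The minimum $R^*$ over all rules is the risk of the Bayes oracle. Put $L=\log(1/p)$ and $N=\min(k,1/p)$.

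**Assumption (A):** $k\to\infty$, $p\to0$ and $2kL/n\to C\in(0,\infty)$.

**Assumption (B):** The loss ratio $\delta=\delta_0/\delta_1$ is bounded above and $\log\delta=o(L)$.

**Assumption (C):** A row $x\sim Q$ has $Ex_j^2=1$ for all $j$, and for a constant $\kappa\ge1$:

- (C1) the eigenvalues of $\Sigma=Exx^\top$ lie in $[1/\kappa,\kappa]$;
- (C2) $\operatorname{Var}\big(\sum_jw_jx_j^2\big)\le\kappa|w|^2$ for all $w\in\mathbb R^m$;
- (C3) $Ex_j^6\le\kappa$ for all $j$.

Assumption (A) implies $m/n\to\infty$. It is the verge of detectability of [9], with $n/k$ in place of $n$. Assumption (B) is the condition on the losses used there.

**Remark 2.1.** Assumption (C) holds for centred Gaussian rows satisfying (C1), and for all standardized, *pairwise* independent regressors satisfying (C3). It also holds for all $\pm1$ regressors satisfying (C1). Examples are independent symmetric binary markers together with any collection of their interactions, and rows sampled from a Hadamard matrix. For sampled Walsh–Hadamard rows under (A), the design has $k$-sparse vectors in its kernel with high probability once $N$ exceeds a power of $\log m$ [4].

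All limits are described by the function
$$F_C(s)=\log\frac{s^2}{\sigma^2}+\frac{\sigma^2}{s^2}-1+\int\min\Big(\frac{\mu^2}{s^2},C\Big)d\nu(\mu),\qquad F^*(C)=\min_{s>0}F_C(s).$$
We call $C$ *regular* if the minimizer is unique. Write $\bar\nu_T=\nu(|\mu|>T)$ and $S_T=\{j:|\mu_j|>T\}$.

**Lemma 2.1.** *Let $\tau$ minimize $F_C$ and put $T=\tau\sqrt C$. Then $\nu(\{-T,T\})=0$ and*
$$\tau^2=\sigma^2+\int_{|\mu|<T}\mu^2d\nu,\qquad F^*(C)=\log\frac{\tau^2}{\sigma^2}+C\bar\nu_T. \tag{1}$$
*All but countably many $C$ are regular. At a regular $C$ the right derivative of $F^*$ is $\bar\nu_T$.*

See Appendix 5.1 for the proof.

**Notation:** We write $|\cdot|$ for the Euclidean norm or the cardinality, $|\cdot|_1$ for the $\ell_1$ norm, and $u_A$ for $u$ with the coordinates outside $A$ set to zero. Let $D^i=(D_1,\dots,D_i)$, and let $D_0=(X_0,Y_0)$ be a new observation with the same $\beta$. The symbol $E_x$ denotes integration over $x\sim Q$ alone. Entropy, differential entropy and mutual information are $H$, $h$ and $I$. Constants $c$ depend only on $\kappa,\nu,\sigma,C$ and may change from line to line. Inequalities are asserted for large $m$.

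### 2.1 A conditional central limit theorem

Let $B=B_m$ be integers with
$$B\to\infty,\qquad B^{20}\le\log N. \tag{2}$$
Round the coefficients away from zero by $\beta_j'=\operatorname{sign}(\mu_j)\lceil B|\mu_j|\rceil/(B\sqrt k)$. Then $E|\beta'-\beta|^2\le B^{-2}$.

The support $S$ has entropy about $kL$. The next theorem says that any knowledge about $\beta$ takes a simple form once a negligible amount of information is added. Some signals are then known, and the combined effect of all the others on a new observation is Gaussian.

**Theorem 2.1.** *Assume (A), (C) and (2). Let $\Theta$ be any random vector jointly distributed with $\beta$. There is a discrete random variable $W$, which determines a set $A\subset S$, the vector $Z=\beta'_A$ and the number $v=|\beta'_{S\setminus A}|^2$, with the following properties.*

*(a) $H(W\mid\Theta)\le ckL/B$ and $H(W\mid\beta)\le k$.*

*(b) If a set $M$ is a function of $\Theta$ and $E|M|\le qk$ with $q\ge1$, then*
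$$E|(M\cap S)\setminus A|\le ck\big(B^{-4}+B^4\log(eq)/L\big).$$

*(c) If $x\sim Q$ is independent of $(\beta,\Theta,W)$, then for every $\omega\in\mathbb R$*
$$E\Big|E\big[e^{i\omega\langle x,\beta-Z\rangle}\mid\Theta,W,x\big]-e^{-v\omega^2/2}\Big|\le c(1+\omega^2)/B .$$

The proof occupies Appendices 5.2 and 5.3.

**Remark 2.2.** Reeves and Pfister [19] used a conditional central limit theorem to compute the mutual information for Gaussian designs; see also [18]. There the normality comes from the distribution of $x$. Here it comes from the randomness of the support. We show that if (c) failed, revealing a tiny random fraction of the signals would locate a much larger fraction of them. Revealing a few coordinates to simplify a posterior is an idea from [15].

### 2.2 Risk of the Bayes oracle

**Theorem 2.2.** *Under Assumptions (A) and (C),*
$$\frac2n\,I(\beta;D^n)\to F^*(C). \tag{3}$$
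*If $C$ is regular, then*
$$E\big(Y_0-E[Y_0\mid D^n,X_0]\big)^2\to\tau^2. \tag{4}$$
*If $C$ is regular and (B) also holds, then*
$$R^*=\delta_1k\,\big(\nu(-T,T)+o(1)\big). \tag{5}$$

The proof is completed in Appendix 5.6. For the Gaussian designs and discrete priors of [14], the limits (3) and (4) agree with the formulas given there.

When $|\mu|=1$ we have $F^*(C)=\min\{C,\log(1+\sigma^{-2})\}$. The threshold of [20] therefore applies to every design in our class.

**Corollary 2.1.** *Assume (A)–(C) and let $\nu$ be concentrated on $\{-1,1\}$. Then $R^*/(\delta_1k)$ tends to $0$ if $C<\log(1+\sigma^{-2})$, and to $1$ if $C>\log(1+\sigma^{-2})$.*

**Remark 2.3.** Condition (C2) cannot be dropped. Let a row be zero with probability $1/2$, and otherwise have independent symmetric entries $\pm\sqrt2$. Then (C1) and (C3) hold. For symmetric $\nu$ on $\{-1,1\}$, the Gaussian entropy bound gives $(2/n)I\le\frac12\log(1+2\sigma^{-2})<\log(1+\sigma^{-2})$. Thus (3) fails for large $C$.

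## 3 ABOS of a modified BIC when $p$, $\sigma$ and $\nu$ are unknown

Let $X$ be the design matrix and $Y$ the response vector. For $\varepsilon>0$ define
$$\ell(M)=|M|\log m-\log(|M|!),\qquad RSS^\varepsilon_M=\min_{\operatorname{supp}\gamma\subset M}\big\{|Y-X\gamma|^2+\varepsilon^2n|\gamma|^2\big\}.$$
Call $M$ admissible if $\ell(M)\le n/\varepsilon$. Let $\hat M$ minimize
$$n\log RSS^\varepsilon_M+2(1+\varepsilon)\,\ell(M) \tag{6}$$
over admissible models, with ties broken by a fixed ordering of the models.

The penalty $2\ell(M)=2\sum_{l\le|M|}\log(m/l)$ is the one considered in [10]. It is the leading term of the FDR penalty of [2] at a fixed level, and it is the multiplicity part of the criterion mBIC2 of [9].

**Theorem 3.1.** *Assume (A) and (C), let $C$ be regular, and let $(\log N)^{-1/120}\le\varepsilon\to0$. Then*
$$E|\hat M\,\triangle\,S_T|=o(k). \tag{7}$$
*Under (B) it follows that $R(\hat M)=R^*+o(\delta_1k)$. Hence (6) is ABOS whenever $\nu(-T,T)>0$, in particular whenever the support of $\nu$ contains $0$.*

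*If in addition $E_x\langle x,u\rangle^4\le\kappa|u|^4$ for all $u$, the same holds with the ordinary residual sum of squares $RSS_M$ in place of $RSS_M^\varepsilon$.*

We prove (7) in Appendix 5.5 and the risk statement in Appendix 5.6.

**Remark 3.1.** Under (A), the logarithm of $N'=\min\{m/n,\ n/\log(m/n)\}$ is asymptotic to $\log N$. We may therefore take $\varepsilon=1/\log\log N'$. The criterion then depends on the data alone. The exponent $1/120$ has not been optimized.

**Remark 3.2.** By (7), the criterion selects essentially the effects larger than $T$. Its power tends to $\bar\nu_T$, and if this is positive its false discovery rate tends to zero.

## 4 Discussion

The formula $\nu(-T,T)$ of [9] remains valid for $m\gg n$ once $\sigma$ is replaced by $\tau$. A criterion of BIC type attains it without being told any parameter. Neither conclusion requires independent regressors or identifiability of all sparse models.

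Several questions remain open. Minimizing (6) is a combinatorial problem, and we make no claim about polynomial-time rules. Our error bounds decay too slowly to guide the choice of $\varepsilon$ in finite samples. The rows must be sampled independently, so fixed designs are not covered. Nor do we treat $C=0$, the regime of the regression results in [9], where the oracle misses a vanishing fraction of the signals.

Theorem 2.1 makes no assumption on how the data depend on $\beta$. It should therefore also be useful for logistic regression and other generalized linear models.

## 5 Appendix

We use the Efron–Stein, Pinsker, bounded differences, symmetrization and contraction inequalities in their standard forms [6]. The upper bound in (C1) gives, for complex $g\in L^2(Q)$, the Bessel inequality
$$\sum_{j=1}^m|E_x[g\,x_j]|^2\le\kappa\,E_x|g|^2. \tag{8}$$

### 5.1 Proof of Lemma 2.1

The function $F_C$ is continuous and tends to infinity at $0$ and at $\infty$. As a function of $y=s^{-2}$, its right and left derivatives are
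$$-y^{-1}+\sigma^2+\int_{\mu^2y<C}\mu^2d\nu\qquad\text{and}\qquad-y^{-1}+\sigma^2+\int_{\mu^2y\le C}\mu^2d\nu .$$
At a minimum the first is nonnegative and the second is nonpositive, so both vanish. This gives $\nu(\{-T,T\})=0$ and (1).

The function $F^*$ is concave, and $F^*(C')\le F_{C'}(\tau)\le\log(\tau^2/\sigma^2)+C'\bar\nu_T$ for all $C'$. Hence $\bar\nu_T$ is a supergradient at $C$. By (1), distinct minimizers give distinct values of $\bar\nu_T$. So $C$ is regular wherever $F^*$ is differentiable, which excludes only countably many points.

Let $C$ be regular and $C'\downarrow C$. By (1) the minimizers $\tau'$ of $F_{C'}$ stay in a compact interval, so $\tau'\to\tau$. Moreover
$$F^*(C')\ge F_C(\tau')+(C'-C)\,\nu(|\mu|>\tau'\sqrt{C'}).$$
Since $F_C(\tau')\ge F^*(C)$, the right derivative is $\bar\nu_T$. $\square$

### 5.2 Lemmas needed for Theorem 2.1

The first lemma says that no bounded function correlates with many pairs from a random support.

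**Lemma 5.1.** *Let*
$$\Pi(S)=\sup_{|g|\le1}\ \frac1k\sum_{j,l\in S,\ j\ne l}|E_x[g\,x_jx_l]|^2,$$
*where the supremum is over complex functions bounded by one. Then $E\,\Pi(S)\le cN^{-1/4}$.*

**Proof.** Put $\xi_j=1\{j\in S\}$ and $\bar\xi_j=\xi_j-p$. Then $\xi_j\xi_l\le\bar\xi_j\bar\xi_l+p(\xi_j+\xi_l)$. By (8), $\sum_l|E_x[gx_jx_l]|^2\le\kappa$ for every $j$. Hence
$$\Pi(S)\le\|\mathcal R\|+2\kappa p|S|/k,\qquad \mathcal R=\frac1k\sum_{j\ne l}\bar\xi_j\bar\xi_l\,(x_jx_l)\otimes(x_jx_l),$$
where $\mathcal R$ is a self-adjoint operator of finite rank on $L^2(Q)$.

Expand $E\operatorname{tr}\mathcal R^4$ as a sum over four pairs of indices. Each term contains the four inner products $E_x[x_jx_lx_{j'}x_{l'}]$ of cyclically adjacent pairs, each at most $\kappa$ in absolute value. A term vanishes unless every index occurs at least twice. If it has $r$ distinct indices, the expected product of the $\bar\xi$'s is at most $p^r$ in absolute value. The terms with $r\le3$ therefore contribute at most $c/k$.

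If $r=4$, two adjacent pairs differ as sets. Their inner product has the form $E_x[x_jf]$, where $f$ is a product of three coordinates other than $x_j$. By (C3), $E_xf^2\le\kappa$. With the other three indices fixed, (8) gives $\sum_j|E_x[x_jf]|\le\kappa\sqrt m$. These terms contribute at most $ck^{-4}p^4m^{7/2}=cm^{-1/2}$.

Since $m\ge N^2$, we obtain $E\|\mathcal R\|^4\le E\operatorname{tr}\mathcal R^4\le c/N$. $\square$

The second lemma shows that certain correlations involving all unknown signals can be computed from a small random sample of them.

**Lemma 5.2.** *Fix sets $U\subset S$ with $|S|\le2k$, and a vector $u$ supported on $U$ with $|u_j|\le B/\sqrt k$. Fix $|\omega|\le B$ and a complex function $\varphi(x)$ with $|\varphi|\le1$. Put*
$$v=|u|^2,\qquad t=B^{-8},\qquad \lambda=\exp\{-\omega^2v(1-t)/(2t)\}.$$
*Let $P$ contain each element of $U$ independently with probability $t$, and define*
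$$d_j=E_x\big[\varphi\,e^{i\omega\langle x,u\rangle}(x_j-i\omega u_jx_j^2)\big],\qquad \hat d_j=E_x\big[\varphi\,x_j\,e^{i\omega\langle x,u_{P\setminus\{j\}}\rangle/t}\big].$$
*Then*
$$E_P\sum_{j\in U}|\hat d_j-\lambda d_j|^2\le cB^c\big(\Pi(S)+1/k\big).$$

**Proof.** Write $O^*(y)$ for a quantity bounded by $cB^cy$. Put $y_l=\omega u_lx_l/t$ and $V=\sum_lu_l^2x_l^2$. By (C2),
$$E_x(V-v)^2\le2\kappa B^4/k. \tag{9}$$

*Bias.* Let $g_l=1-t+te^{iy_l}$, $G=\prod_{l\in U}g_l$ and $G_j=\prod_{l\in U\setminus\{j\}}g_l$. Then $E_P\hat d_j=E_x[\varphi x_jG_j]$. Comparing the Bernoulli characteristic function with the Gaussian one of equal mean and variance gives
$$\big|g_l-\exp\{ity_l-t(1-t)y_l^2/2\}\big|\le c|y_l|^3 .$$
All factors have modulus at most one, so
$$|G-\lambda e^{i\omega\langle x,u\rangle}|\le c\sum_l|y_l|^3+\omega^2|V-v|/(2t).$$
By (C3) and (9), the function $\zeta=G-\lambda e^{i\omega\langle x,u\rangle}$ has $E_x|\zeta|^2=O^*(1/k)$.

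The identity $G_j-G=G_j(1-g_j)$ gives $G_j=G(1-i\omega u_jx_j)+O(y_j^2)$. Therefore
$$E_P\hat d_j-\lambda d_j=E_x[\varphi\zeta x_j]-i\omega u_jE_x[\varphi\zeta x_j^2]+O^*(1/k).$$
The sum of squares over $j\in U$ is $O^*(1/k)$, by (8) for the first term and Cauchy–Schwarz for the second.

*Variance.* By the Efron–Stein inequality,
$$\sum_{j\in U}\operatorname{Var}_P\hat d_j\le E_P\sum_{j\ne l\in U}\Big|E_x\big[\varphi\,x_j\,e^{i\omega\langle x,u_{P\setminus\{j,l\}}\rangle/t}(e^{iy_l}-1)\big]\Big|^2 .$$
Fix $P$ and put $g=\varphi e^{i\omega\langle x,u_P\rangle/t}$. The integrand equals
$$g\cdot x_je^{-iy_j1\{j\in P\}}\cdot(e^{iy_l}-1)e^{-iy_l1\{l\in P\}}=\frac{i\omega u_l}{t}\,g\,(x_j+r_j)(x_l+r_l'),$$
where $r_j$ does not depend on $l$, $r_l'$ does not depend on $j$, and $|r_j|,|r'_j|\le|x_jy_j|$. In particular $\sum_jE_x(|r_j|^2+|r_j'|^2)=O^*(1)$.

The prefactor has squared modulus $O^*(1/k)$. After expanding the product, the term $gx_jx_l$ contributes at most $k\Pi(S)$ to the double sum. The terms $gr_jx_l$ and $gx_jr'_l$ contribute $O^*(1)$ by (8), and $gr_jr_l'$ contributes $O^*(1)$ by Cauchy–Schwarz. The total variance is thus $O^*(\Pi(S)+1/k)$. $\square$

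### 5.3 Proof of Theorem 2.1

**Step 1: the cost of revealing signals.** Let $\mathbf b$ list the nonzero entries of $\beta'$ in order, without their positions. A nonzero rounded effect is an integer multiple of $1/B$, and this integer has mean absolute value at most $cB$. Hence $H(\mathbf b)\le ck\log B$.

For any random sets $P\subset S\cap\Lambda$ and any $q\ge1$,
$$H(\beta'_P\mid\Lambda,\mathbf b)\le E|P|\log q+E|\Lambda|/q+k. \tag{10}$$
To see this, encode $P$ with the distribution $q^{-|P|}(1+1/q)^{-|\Lambda|}$ on subsets of $\Lambda$. Then use $|S|$ bits to specify which entries of $\mathbf b$ belong to $P$.

**Step 2: choice of $A$.** Let $A_0=\{j:|\mu_j|>B\}$, so that $E|A_0|\le ck/B^2$. Applying (10) with $\Lambda=\{1,\dots,m\}$ and $q=1/p$ gives $H(\beta'_{A_0}\mid\mathbf b)\le ckL/B^2$.

Consider all random sets $A$ with $A_0\subset A\subset S$, drawn from arbitrary conditional distributions given $(\beta,\Theta)$. The functional
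$$\frac{E|A|}k-\frac{B^4}{kL}H(\beta'_A\mid\Theta,\mathbf b)$$
is at most one. Choose $A$ attaining its supremum up to $B^{-4}$, and put $Z=\beta'_A$ and $W=(\mathbf b,Z)$. Then $W$ determines $A$ and $v=|\beta'|^2-|Z|^2$.

Comparison with $A_0$ gives $H(Z\mid\Theta,\mathbf b)\le ckL/B^2$. Also $H(W\mid\beta)\le E|S|\log2$. This proves (a).

Comparison with any random $A^+$ satisfying $A\subset A^+\subset S$ gives
$$E|A^+\setminus A|\le kB^{-4}+B^4L^{-1}H(\beta'_{A^+}\mid\Theta,W). \tag{11}$$
Take $A^+=A\cup(M\cap S)$ and apply (10) with $\Lambda=M$. This proves (b).

**Step 3: a departure from normality would locate more signals.** Put $U=S\setminus A$ and $u=\beta'_U$, so that $|u_j|\le B/\sqrt k$. Let
$$\chi(\omega)=E[e^{i\omega\langle x,u\rangle}\mid\Theta,W,x].$$
The event $\mathcal E=\{|S|\le2k\}$ is determined by $W$ and has probability at least $1-1/k$.

Fix $|\omega|\le B$. Choose $\varphi$ of modulus one, depending on $(\Theta,W,x)$, such that $-i\varphi\,(\chi'+\omega v\chi)=|\chi'+\omega v\chi|$ at $\omega$. Since $x$ is independent of $(\beta,\Theta,W)$,
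$$E\big[1_{\mathcal E}|\chi'(\omega)+\omega v\chi(\omega)|\big]=E[1_{\mathcal E}\Delta],\qquad \Delta=E_x\big[\varphi\,e^{i\omega\langle x,u\rangle}(\langle x,u\rangle-i\omega v)\big]. \tag{12}$$

On $\mathcal E$, take $P,\lambda,d_j,\hat d_j$ from Lemma 5.2 and define
$$\Lambda=\Big\{j\le m:\big|E_x[\varphi\,x_je^{i\omega\langle x,u_P\rangle/t}]\big|>\frac{\lambda}{B\sqrt k}\Big\},\qquad \mathcal G=\Big\{j\in U:|d_j|>\frac2{B\sqrt k}\Big\}.$$
Off $\mathcal E$, let $P$, $\Lambda$ and $\mathcal G$ be empty.

The set $\Lambda$ is a function of $(\Theta,W,\beta'_P)$. On $\mathcal E$ we have $v\le2B^2$, so $\lambda\ge e^{-B^{12}}$. Hence (8) gives $|\Lambda|\le qk$ with $q=\kappa B^2e^{2B^{12}}$.

Let $A^+=A\cup P\cup(\Lambda\cap S)$. Apply (10) first to $P$, as we did for $A_0$, and then to $\Lambda\cap S$. Since $L\ge B^{20}$,
$$H(\beta'_{A^+}\mid\Theta,W)\le(tkL+2k)+(k\log q+2k)\le ckL/B^8 .$$
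By (11), $E|A^+\setminus A|\le ck/B^4$.

If $j\in\mathcal G\setminus A^+$, then $j\notin P$ and $j\notin\Lambda$, so $|\hat d_j-\lambda d_j|>\lambda/(B\sqrt k)$. Lemmas 5.1 and 5.2 and condition (2) give
$$E|\mathcal G\setminus A^+|\le ckB^ce^{2B^{12}}N^{-1/4}\le k/B^4 .$$
Consequently $E|\mathcal G|\le ck/B^4$.

**Step 4: conclusion.** On $\mathcal E$, (9) gives $|\Delta-\sum_{j\in U}u_jd_j|\le cB^3/\sqrt k$. By (8), $(\sum_{j\in U}|d_j|^2)^{1/2}\le\sqrt\kappa+|\omega|\sqrt v$. Splitting the sum according to $\mathcal G$ yields
$$\Big|\sum_{j\in U}u_jd_j\Big|\le\frac{2\sqrt{2v}}B+B\sqrt{\frac{|\mathcal G|}k}\,\big(\sqrt\kappa+|\omega|\sqrt v\big).$$
As $Ev\le c$, Cauchy–Schwarz shows that (12) is at most $c(1+|\omega|)/B$.

As in Tikhomirov's method [25], integrating the derivative of $\chi(s)e^{vs^2/2}$ gives
$$|\chi(\omega)-e^{-v\omega^2/2}|\le\Big|\int_0^\omega|\chi'(s)+sv\chi(s)|\,ds\Big| .$$
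Thus $E|\chi(\omega)-e^{-v\omega^2/2}|\le c(1+\omega^2)/B$ for $|\omega|\le B$. For $|\omega|>B$ this bound is trivial. Replacing $u=\beta'-Z$ by $\beta-Z$ adds at most $|\omega|\sqrt\kappa/B$, which proves (c). $\square$

### 5.4 Lemmas on the mutual information

For $A\subset S$ define
$$\Psi_n(A)=\log\big(1+|\beta_{S\setminus A}|^2/\sigma^2\big)+2L|A|/n .$$

**Lemma 5.3.** *Under (A), $E\min_A\Psi_n(A)\to F^*(C)$. Suppose that $C$ is regular and that random sets $A\subset S$ satisfy $\limsup E\Psi_n(A)\le F^*(C)$. Then $E|A\triangle S_T|=o(k)$, and $\sigma^2+|\beta_{S\setminus A}|^2\to\tau^2$ in probability.*

**Proof.** Define $\hat F$ like $F_C$, with the integral replaced by $k^{-1}\sum_{j\in S}\min(\mu_j^2/s^2,C)$. This sum is monotone in $s$, and its limit is continuous and vanishes at infinity. The law of large numbers therefore gives $\sup_{s\ge\sigma}|\hat F(s)-F_C(s)|=o_P(1)$.

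With $\tau_A^2=\sigma^2+|\beta_{S\setminus A}|^2$ we have the identity
$$\log\frac{\tau_A^2}{\sigma^2}+\frac{C|A|}k=\hat F(\tau_A)+\frac1k\sum_{j\in A\triangle S_{\tau_A\sqrt C}}\Big|\frac{\mu_j^2}{\tau_A^2}-C\Big| . \tag{13}$$
The left side is $\Psi_n(A)+o_P(1)$, uniformly in $A$. So $\min\Psi_n\ge F^*(C)-o_P(1)$, while $\Psi_n(S_T)\to F^*(C)$ in probability by (1). Since $0\le\min\Psi_n\le c|S|/k$, the expectations converge too.

Under the second hypothesis, $\Psi_n(A)\to F^*(C)$ in probability. By (13), $\tau_A\to\tau$ and the last term of (13) tends to zero. Hence for each $\eta>0$ only $o_P(k)$ elements of $A\triangle S_T$ satisfy $\big||\mu_j|-T\big|>\eta$. The claim follows because $\nu(\{-T,T\})=0$ and $|S|/k$ is uniformly integrable. $\square$

**Lemma 5.4.** *Let $n/2\le n'\le n$, and apply Theorem 2.1 with $\Theta=D^{n'}$. Then*
$$\frac2{n'}I(\beta;D^{n'})\ge E\Psi_{n'}(A)-cB^{-1/3}.$$

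**Proof.** By the chain rule and Theorem 2.1(a),
$$I(\beta;D^{n'})\ge I(\beta;W)+\sum_{i\le n'}I(\beta;D_i\mid W,D^{i-1})-cn/B. \tag{14}$$
The indicators $\xi_j=1\{j\in S\}$ are independent, and $\xi_j=1$ whenever $j\in A$. Hence
$$I(\beta;W)\ge\sum_jI(\xi_j;A)\ge L\,E|A| .$$
Put $\mathcal C_i=(W,D^{i-1},X_i)$ and $\tilde Y_i=Y_i-\langle X_i,Z\rangle$. The $i$th summand in (14) is at least $h(\tilde Y_i\mid\mathcal C_i)-\frac12\log(2\pi e\sigma^2)$.

We compare $D_i$ with the new observation $D_0$. Let $E'$ denote expectation when $D_i$ is replaced by $D_0$ in $(\beta,W,D^{i-1},D_i)$. The Kullback–Leibler divergence of the original law from the modified one is $\iota_i=I(W;D_i\mid\beta,D^{i-1})$. Moreover $\sum_i\iota_i\le H(W\mid\beta)\le k$.

Let $f$ be the conditional density of $\tilde Y_i$ given $\mathcal C_i$ under the modified law, and let $g_v$ be the $N(0,\sigma^2+v)$ density. Because of the Gaussian error, $f\le c$. Theorem 2.1(c), the conditional Jensen inequality and Fourier inversion give
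$$E'\|f-g_v\|_\infty\le c/B. \tag{15}$$
For $0<\eta<1$, data processing and Pinsker's inequality give
$$h(\tilde Y_i\mid\mathcal C_i)\ge-E\log\big(f(\tilde Y_i)+\eta\big)-\iota_i\ge-E'\!\int f\log(f+\eta)-\iota_i-c\sqrt{\iota_i}/\eta .$$
The map $y\mapsto\log(1+y/\eta)$ is $1/\eta$-Lipschitz on $[0,\infty)$ and vanishes at zero. Therefore
$$\int f\log(f+\eta)\le\int g_v\log(g_v+\eta)+2\|f-g_v\|_\infty/\eta .$$
Since $\log(1+y)\le\sqrt y$, we also have
$$\int g_v\log(g_v+\eta)\le-\tfrac12\log\big(2\pi e(\sigma^2+v)\big)+\sqrt\eta\,\big(8\pi(\sigma^2+v)\big)^{1/4}.$$

Take $\eta=B^{-2/3}$ and sum over $i$. Here $\sum_i\sqrt{\iota_i}\le\sqrt{nk}\le cnB^{-10}$. So the sum in (14) is at least $\frac{n'}2E\log(1+v/\sigma^2)-cnB^{-1/3}$. Finally, $v\ge|\beta_{S\setminus A}|^2$. $\square$

**Lemma 5.5.** *Under (A) and (C), the limit (3) holds. Let $C$ be regular and apply Theorem 2.1 with $\Theta=D^n$. Then $E|A\triangle S_T|=o(k)$. Moreover, the total variation distance between $N(0,\tau^2)$ and the conditional law of $Y_0-\langle X_0,Z\rangle$ given $(D^n,W,X_0)$ tends to zero in probability.*

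**Proof.** Let $\tau$ be any minimizer of $F_C$ and put $Z^\circ=\beta'_{S_T}$. By (10), $H(Z^\circ)\le kL\bar\nu_T+ck\log B$.

Suppose that $u$ has i.i.d. coordinates which are nonzero with probability at most $p$. Then $(Eu_1)^2\le pEu_1^2$, and so
$$E\langle X_0,u\rangle^2=(1+O(p))E|u|^2 \tag{16}$$
for $u$ independent of $X_0$. Apply this to $u=\beta-Z^\circ$. The Gaussian entropy bound and (1) give
$$\frac2nI(\beta;D^n)\le\frac2nH(Z^\circ)+\log\Big(1+\frac{E\langle X_0,u\rangle^2}{\sigma^2}\Big)\le F^*(C)+o(1).$$
Together with Lemmas 5.3 and 5.4, this proves (3) and $E\Psi_n(A)\to F^*(C)$.

For regular $C$, Lemma 5.3 gives $E|A\triangle S_T|=o(k)$ and $\sigma^2+v\to\tau^2$ in probability. The bound (15) also holds when we condition on $(D^n,W,X_0)$. Scheffé's lemma finishes the proof. $\square$

### 5.5 Proof of Theorem 3.1

We need one more lemma, which turns accurate prediction into accurate selection. Its proof uses Maurey's empirical method [17].

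**Lemma 5.6.** *Assume (A) and (C). Let $w\in\mathbb R^m$ be random, with arbitrary dependence on $S$. Suppose that $|w|_1=O_P(\sqrt k)$ and $E_x\min(\langle x,w\rangle^2,1)=o_P(1)$. Then for every $\eta>0$*
$$\#\{j\in S:|w_j|>\eta/\sqrt k\}=o_P(k).$$

**Proof.** Fix $a>0$ and $\alpha\in(0,1)$, and work on the event $|w|_1\le a\sqrt k$. Put $r=\lceil\alpha k\rceil$. Let $\mathcal W$ consist of the vectors $(a\sqrt k/r)\sum_{i\le r}\zeta_i$, where each $\zeta_i$ is zero or a signed coordinate vector. Then
$$\log|\mathcal W|\le\log\binom{2m+r}r\le(\alpha+o(1))kL .$$

Draw the $\zeta_i$ independently, equal to the $j$th coordinate vector times $\operatorname{sign}(w_j)$ with probability $|w_j|/(a\sqrt k)$, and zero otherwise. The resulting vector has mean $w$. The fourth moment bound for independent sums shows that some $w'\in\mathcal W$ satisfies
$$E_x\langle x,w'-w\rangle^4\le c_1:=48\kappa a^4/\alpha^2 .$$
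Put $g=\langle x,w\rangle$, $g'=\langle x,w'\rangle$ and $f=g'1\{|g'|>K\}$ with $K>1$. Separating the cases $|g|\le1$ and $|g|>1$ gives
$$E_x(g-f)^2\le E_x\min(g^2,1)+\frac{c_1}{(K-1)^2}+E_x\big[(K+|g-g'|)^21\{|g|>1\}\big]=\frac{c_1}{(K-1)^2}+o_P(1).$$

Let $\langle x,z\rangle$ be the projection of $f$ onto the span of the coordinates in $L^2(Q)$. For fixed $K$, the vector $z$ depends only on $w'$. By (C1), $|z-w|^2\le\kappa E_x(g-f)^2$. For large enough $K$ this is at most $\alpha\eta^2/4$, outside an event of vanishing probability.

In that case the set $\Lambda(w')=\{j:|z_j|>\eta/(2\sqrt k)\}$ contains all but $\alpha k$ of the indices with $|w_j|>\eta/\sqrt k$. Its size is at most $qk$, where $q=4a/\eta+4\alpha$.

For any fixed set $\Lambda$ of at most this size, $\Pr(|S\cap\Lambda|\ge2\alpha k)\le2^{qk}e^{-2\alpha kL}$. A union bound over $\mathcal W$ shows that the count in the lemma is at most $3\alpha k$, again outside an event of vanishing probability. Since $a$ and $\alpha$ are arbitrary, the lemma follows. $\square$

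We now prove (7). Take $B=\lfloor(\log N)^{1/20}\rfloor$, so that $B^{-1/3}\le c\varepsilon^2$. Note that $L\ge\varepsilon^{-120}$. Let $\hat\gamma$ be the fitted coefficient vector of $\hat M$, of minimal norm if it is not unique. Put
$$\hat\ell=\ell(\hat M),\qquad s_0^2=|Y-X\hat\gamma|^2/n,\qquad \hat s^2=s_0^2+\varepsilon^2|\hat\gamma|^2 .$$
For the ordinary least squares version, put $\hat s=s_0$ instead. In both cases $s_0^2\le\hat s^2\le|Y|^2/n$, and all these quantities are symmetric functions of the observations.

For $|M|=r$ we have $\log\binom mr\le\ell(M)$ and $r\log(m/r)\le\ell(M)\le rL+k$. Hence admissible models have size at most $ck/\varepsilon=o(n)$, and there are at most $(n+1)e^{n/\varepsilon}$ of them.

For a fixed admissible $M$, and given $(X,\beta)$, the variable $RSS_M/\sigma^2$ is noncentral chi-square with at least $3n/4$ degrees of freedom. Let $q=\lfloor n/4\rfloor$. The formula $E(\chi^2_d)^{-q}=\prod_{i\le q}(d-2i)^{-1}$ gives
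$$E\big[(n\sigma^2/RSS_M)^q\mid\beta\big]\le4^q. \tag{17}$$
Summing over models and taking $q$th roots yields $Es_0^{-2}\le ce^{5/\varepsilon}$.

**Step 1: an upper bound on the criterion.** Let $n_1=\lfloor n/(1+\varepsilon)\rfloor$. We claim that
$$E\Big[\log\frac{\hat s^2}{\sigma^2}+\frac{2\hat\ell}{n_1}\Big]\le E\min_A\Psi_{n_1}(A)+c\varepsilon^2. \tag{18}$$
Replacing $(1+\varepsilon)/n$ by $1/n_1$ changes the normalized penalty by at most $c/(\varepsilon n)$, which is negligible.

On $\{|S|>2k\}$, compare $\hat M$ with the empty model. By Jensen's inequality this event contributes at most $cE[|\beta|^21\{|S|>2k\}]\le c/k$.

Otherwise compare $\hat M$ with a uniformly chosen minimizer $A^*$ of $\Psi_{n_1}$, which is admissible, and use the coefficients $\beta_{A^*}$. The law of $(\beta,A^*)$ is invariant under permutations of the coordinates. The average off-diagonal entry of $\Sigma$ is at most $\kappa/(m-1)$ in absolute value. So for $u=\beta_{S\setminus A^*}$, the average of $u^\top\Sigma u$ over permutations is at most $(1+cp)|u|^2$.

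Apply Jensen's inequality over the permutation, the design and the errors. The ridge term adds at most $\varepsilon^2E|\beta|^2/\sigma^2$, and $\ell(A^*)\le L|A^*|+k$. This proves (18).

**Step 2: the criterion as a code length.** We claim that for $n/2\le n'\le n$,
$$E\min_A\Psi_{n'}(A)+\frac2{n'}H(\hat M\mid D^{n'})\le E\Big[\log\frac{s_0^2}{\sigma^2}+\frac{2\hat\ell}{n'}\Big]+c\varepsilon^2. \tag{19}$$
The argument uses a two-part code, in the spirit of [3].

Put $g=e^{1/\varepsilon^2}$. Let $J$ be the smallest integer for which $\varsigma^2=\sigma^2e^{J\varepsilon^2}$ is at least $s_0^2+|Y|^2/(ng)$. The bound on $Es_0^{-2}$ gives $E|J|\le c\varepsilon^{-3}$, and hence $H(J)\le c\varepsilon^{-3}\le c\varepsilon^2n$. Using $\log(1+y)\le\sqrt y$ and Cauchy–Schwarz,
$$E\log(\varsigma^2/s_0^2)\le\varepsilon^2+cg^{-1/2}e^{5/(2\varepsilon)}\le c\varepsilon^2 .$$

Let $X',Y'$ consist of the first $n'$ observations, and let $\mathsf P$ project onto the span of the columns $\hat M$ of $X'$. Bound $h(Y'\mid X',\hat M,J)$ by the cross-entropy with the $N(0,\varsigma^2(\mathrm{Id}+g\mathsf P))$ density. The negative logarithm of this density at $Y'$ is at most
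$$\frac{n'}2\log(2\pi\varsigma^2)+\frac{|\hat M|}2\log(1+g)+\frac1{2\varsigma^2}\sum_{i\le n'}\Big[(Y_i-\langle X_i,\hat\gamma\rangle)^2+\frac{Y_i^2}g\Big].$$
The second term is at most $ck/\varepsilon^3\le c\varepsilon^2n$. By exchangeability of the observations, the last term has expectation at most $n'/2$. Thus
$$h(Y'\mid X',\hat M)\le\frac{n'}2E\log(2\pi es_0^2)+c\varepsilon^2n .$$

On the other hand, $h(Y'\mid X')=I(\beta;D^{n'})+\frac{n'}2\log(2\pi e\sigma^2)$, and
$$h(Y'\mid X')-h(Y'\mid X',\hat M)\le I(\hat M;D^{n'})\le E\hat\ell+\log(n+1)-H(\hat M\mid D^{n'}).$$
Lemma 5.4 now gives (19).

**Step 3: consequences of the two bounds.** Combining (18) with (19) at $n'=n_1$ gives
$$\frac2{n_1}H(\hat M\mid D^{n_1})+E\log(\hat s^2/s_0^2)\le c\varepsilon^2. \tag{20}$$
Given $\beta$, the observations are i.i.d. and $\hat M$ is a symmetric function of them. Therefore the numbers
$$I(\hat M;D_i\mid\beta,D^{i-1})=I(\hat M,D^{i-1};D_i\mid\beta)$$
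are nondecreasing in $i$. Their sum is $H(\hat M\mid\beta)$, and the sum of the last $n-n_1$ of them is $H(\hat M\mid\beta,D^{n_1})$. So (20) implies
$$H(\hat M\mid\beta)\le c\varepsilon n=o(n). \tag{21}$$

By (18) and Lemma 5.3,
$$E\log(s_0^2/\sigma^2)+2E\hat\ell/n\le F^*(C)+o(1). \tag{22}$$
Compare this with (19) at $n'=\lfloor n/(1+\alpha)\rfloor$, for fixed $\alpha\in(0,1)$. We get
$$\liminf\frac{2E\hat\ell}n\ge\frac{F^*((1+\alpha)C)-F^*(C)}\alpha .$$
As $\alpha\downarrow0$ the right side tends to $C\bar\nu_T$, by Lemma 2.1. Then (1) and (22) give
$$\limsup E\log(s_0^2/\tau^2)\le0. \tag{23}$$

**Step 4: selection causes no overfitting.** We use (21) as in [22, 26]. For a function $f(M)$ of the model, the data and $\beta$, the Donsker–Varadhan inequality gives
$$Ef(\hat M)\le H(\hat M\mid\beta)+\log\sup_{M,\beta}E[e^{f(M)}\mid\beta], \tag{24}$$
where $M$ ranges over admissible models.

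First take $f=q\log_+(n\sigma^2/(4RSS_M))$. By (17) and (21), $E\log_+(\sigma^2/(4s_0^2))\to0$. So the negative part of $\log(s_0^2/\tau^2)$ is asymptotically uniformly integrable.

Next fix $K$ and $a$, and put $\psi_K(y)=\min(y^2,K^2)$. Let $\Gamma(M)$ be the supremum of
$$\Big|\frac1n\sum_{i\le n}\psi_K(bY_i-\langle X_i,\gamma\rangle)-E\big[\psi_K(bY_0-\langle X_0,\gamma\rangle)\mid\beta\big]\Big|$$
over $b\in\{0,1\}$ and $\gamma$ supported on $M$ with $|\gamma|\le a$. Symmetrization and contraction bound $E[\Gamma(M)\mid\beta]$ by a constant depending on $K$ and $a$, times $\sqrt{(|M|+1)/n}=o(1)$. By bounded differences, $\Gamma(M)$ is sub-Gaussian given $\beta$, with variance proxy $K^4/(4n)$. Applying (24) to multiples of $\Gamma$ yields
$$E\Gamma(\hat M)\le o(1)+K^2\sqrt{H(\hat M\mid\beta)/(2n)}\to0. \tag{25}$$

We also have $|\hat\gamma|=O_P(1)$. With the ridge term this follows from (20), because
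$$\log(\hat s^2/s_0^2)\ge\varepsilon^2|\hat\gamma|^2/\hat s^2\ge\varepsilon^2n|\hat\gamma|^2/|Y|^2 .$$
In the least squares version, unit vectors satisfy $E_x\psi_K(\langle x,\gamma\rangle)\ge1/\kappa-\kappa/K^2$. So (25) with $b=0$ and $K=2\kappa$ gives $|\hat\gamma|^2\le2\kappa|X\hat\gamma|^2/n\le2\kappa|Y|^2/n$, with probability tending to one.

**Step 5: identification of the model.** Take $W,A,Z$ from Lemma 5.5 and put $w=\hat\gamma-Z$. Let $\bar\psi_K(y)=E\psi_K(\tau e_1-y)$. This function is nondecreasing in $|y|$, and it increases to $\tau^2+y^2$ as $K\to\infty$.

On $\{|\hat\gamma|\le a\}$ we have
$$s_0^2\ge E\big[\psi_K(Y_0-\langle X_0,\hat\gamma\rangle)\mid\beta,D^n,W\big]-\Gamma(\hat M).$$
Take conditional expectations given $(D^n,W)$. Lemma 5.5, (25) and $|\hat\gamma|=O_P(1)$ show that for every $K$,
$$s_0^2\ge E_x\bar\psi_K(\langle x,w\rangle)-o_P(1). \tag{26}$$
In particular $s_0^2\ge\tau^2-o_P(1)$. Together with (23) and the uniform integrability in Step 4, this gives $E|\log(s_0^2/\tau^2)|\to0$.

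Now (22) yields $2E\hat\ell/n\le C\bar\nu_T+o(1)$. Since $\hat\ell\ge|\hat M|(L-\log(c/\varepsilon))$,
$$E|\hat M|\le k\bar\nu_T+o(k)=E|S_T|+o(k). \tag{27}$$
Hence $|w|_1\le|\hat M|^{1/2}|\hat\gamma|+|S|^{1/2}|\beta'|=O_P(\sqrt k)$.

For every $\eta>0$, (26) also gives
$$\big(\bar\psi_K(\eta)-\bar\psi_K(0)\big)\,Q\big(|\langle x,w\rangle|>\eta\big)\le\tau^2-\bar\psi_K(0)+o_P(1).$$
Taking $K$ large shows that $Q(|\langle x,w\rangle|>\eta)=o_P(1)$. So Lemma 5.6 applies to $w$.

Every $j\in(S_T\cap A)\setminus\hat M$ has $|w_j|=|\beta_j'|>T/\sqrt k$, so there are $o_P(k)$ such indices. Since $E|S_T\setminus A|=o(k)$ and $|S|/k$ is uniformly integrable, $E|S_T\setminus\hat M|=o(k)$. With (27) this proves (7). $\square$

### 5.6 Proof of Theorem 2.2

The limit (3) is part of Lemma 5.5.

*Bayes risk.* By (7) and the boundedness of $\delta$,
$$R^*\le R(\hat M)\le\delta_1k\big(\nu(-T,T)+o(1)\big).$$
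Let $M^*$ be the Bayes rule. Comparison with the empty model gives $E|M^*|\le(1+1/\delta)k$. By (B), we can choose $B$ satisfying (2) with $B^4\log(e+e/\delta)=o(L)$. Theorem 2.1(b) and Lemma 5.5 then give
$$E|S\setminus M^*|\ge E|S\setminus A|-o(k)=k\,\nu(-T,T)-o(k).$$
This proves (5) and the risk statement of Theorem 3.1.

*Prediction error.* By Lemma 5.5, every predictor has mean squared error at least $\bar\psi_K(0)-o(1)$. Letting $K\to\infty$ gives the lower bound in (4).

For the upper bound put $\xi=\langle X_0,\beta_{S_T}\rangle$. By (16) and (1), $E(Y_0-\xi)^2\to\tau^2$. Lemma 5.5 and $\int\mu^2d\nu<\infty$ give $E|Z-\beta_{S_T}|^2\to0$. By Step 5 above, $\langle X_0,\hat\gamma\rangle-\xi\to0$ in probability.

The variables $\xi^2$ are uniformly integrable. Indeed, removing the effects above a large constant changes $\xi$ arbitrarily little in $L^2$. The conditional mean of the remainder given $X_0$ is $O(\sqrt p)$ in $L^2$, and the centred remainder has a bounded fourth moment by (C3).

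Consequently, clipping $\langle X_0,\hat\gamma\rangle$ at a large constant gives a predictor whose mean squared error is asymptotically as close to $\tau^2$ as we wish. This proves (4). $\square$
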